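# The quantum Bianchi IX model sewn from Bianchi II transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the complete asymptotic expansion, near the singularity, of every smooth localized solution of the Wheeler–DeWitt equation of the vacuum Bianchi VIII and IX universes. The leading term is a wave of the hard-wall billiard. We prove that all further terms are determined by it and by the scattering amplitude of the quantum Bianchi II model. If the walls are placed at the small-momentum Bianchi II position, two orders of corrections vanish. The first surviving correction is proportional to ζ(3) and decays like the inverse cube of the logarithm of the volume, relative to the leading term. This rate is sharp for every nonzero state.

## I. Introduction

A generic spacetime is expected to approach a spacelike singularity through the oscillations described by Belinskii, Khalatnikov and Lifshitz [1]. Their prototype is the vacuum Bianchi IX model, in which infinitely many Kasner epochs are joined by Bianchi II transitions. It is natural to ask whether the quantum evolution can be assembled from the same parts.

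Bergeron, Hrycyna, Małkiewicz and Piechocki [2] computed the amplitude of one quantum transition. They found that at small momentum it imitates an infinite wall at a fixed position, whereas the classical turning point recedes without bound. They proposed to obtain the quantum Bianchi IX evolution by sewing such transitions together, and left this problem open.

Later work has followed two lines. The first treats one wall at a time. Brizuela and Uria [3] derived quantum corrections to the Kasner map, stating as an assumption that the evolution splits into separate transitions. Lo Franco and Montani [4] iterate single-wall scattering, and Damour and Spindel [5] computed single-wall reflection operators in supergravity. The second line goes back to Misner [6] and replaces the potential by infinite walls. It leads to a quantum billiard whose modes are Maass waveforms [7–10]. This keeps all three walls but discards the transition amplitude. We know of no earlier determination of the terms beyond the hard-wall one.

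Here we solve the sewing problem to all orders, for the untruncated potential and without a semiclassical assumption. Let $t$ be proportional to minus the logarithm of the volume. Away from the walls, every wave packet satisfies

$$\Psi\sim F_0+F_3+F_5+F_6+F_7+\cdots,\qquad F_n=O(t^{-1/2-n}).$$

The $F_n$ are Kasner (free) waves, $F_0$ is a billiard wave, and the others follow from a recursion whose only input is the amplitude of [2]. Near the walls the solution is built from Bianchi II eigenfunctions. The error estimate is uniform in the anisotropies, including the three corner channels.

The proof adapts three known tools: boundary layers as used in large-coupling problems [11], commutation with the scaling vector field [12], and the passage from scaling regularity to an expansion at timelike infinity [13]. The special difficulty here is that the scaling energy can grow under an exponential wall. We overcome it by moving the center of scaling.

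In Sec. II we describe the potential. In Sec. III we formulate the sewing rule, state and prove the theorem, and compute the first correction. Section IV discusses the scope of the result.

## II. Classical dynamics

We consider spatial metrics $\sum_i q_i\,\omega^i\otimes\omega^i$ with nonzero structure constants $n_i$. The type is IX if the signs $\epsilon_i=\operatorname{sgn}n_i$ agree, and VIII otherwise. With $P_i$ conjugate to $\ln q_i$, the vacuum constraint is [14]

$$\sum_iP_i^2-2\sum_{i<j}P_iP_j+V=0,\qquad V=\frac14\Big(\sum_in_i^2q_i^2-2\sum_{i<j}n_in_jq_iq_j\Big).\tag{1}$$

We use the units $\hbar_b=1$ of [2]. The letters $c,C$ denote positive constants that may change from line to line.

### A. Misner-like variables

Let $\gamma$ be Euler's constant, and put

$$x_i=\ln q_i-\beta^0_i,\qquad \beta_i^0=-\gamma-\ln(|n_i|/4),\qquad \mu=2e^{-\gamma}.\tag{2}$$

Then $V=\mu^2\big(\sum_i e^{2x_i}-2\sum_{i<j}\epsilon_i\epsilon_je^{x_i+x_j}\big)$. Choose unit vectors $e_i\in\mathbb R^2$ at mutual angles $2\pi/3$, and define $t\in\mathbb R$, $b\in\mathbb R^2$ by

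$$x_i=(2e_i\cdot b-t)/\sqrt3 .\tag{3}$$

The volume is proportional to $e^{-\sqrt3t/2}$, so the singularity lies at $t=+\infty$.

Inside the future light cone we set

$$\rho^2=t^2-|b|^2=x_1x_2+x_2x_3+x_3x_1,\qquad T=\ln\rho,\qquad w=t/\rho .$$

Each hyperboloid $\rho=\text{const}$ is a copy of the hyperbolic plane $\mathbb H$. Half-plane coordinates $(X,Y)$ are given by

$$x_1=-\rho\frac XY,\qquad x_2=-\rho\frac{1-X}Y,\qquad x_3=-\rho\frac{X^2+Y^2-X}Y.\tag{4}$$

The chamber $\mathcal C=\{x_i\le0,\ \rho>0\}$ is the cone over the ideal triangle $\mathcal T$ with vertices $0,1,\infty$. Its faces $x_i=0$ will be called walls. On $\mathcal C$, the function $w$ is comparable to $\rho/\min_{i<j}|x_i+x_j|$, and so measures the height in the corners.

### B. The potential inside a light cone

Fix $c_0>0$ and let $\mathcal K=\{t\ge1,\ |b|\le t+c_0\}$. We work in the sector $x_1\ge x_2\ge x_3$, and treat the other sectors by permuting indices.

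For distinct $i,j,k$ we have $x_i+x_j=-2(t+e_k\cdot b)/\sqrt3$, which is bounded above on $\mathcal K$. In our sector $|e_2\cdot b|\le|b|/2$, so $x_1+x_3\le(c_0-t)/\sqrt3$. Hence, on $\mathcal K$,

$$V=U^2+V',\qquad U=\mu(e^{x_1}-\epsilon_1\epsilon_2e^{x_2})\ge0,\qquad|\partial^\alpha V'|\le C_\alpha e^{-t/2},\tag{5}$$

$$V\ge cq^2-C,\qquad|\partial^\alpha V|\le C_\alpha q^2,\qquad q:=1+\sum_ie^{x_i}.\tag{6}$$

Scaling about the point $t=-a$, $b=0$ is generated by

$$Z_a=(t+a)\partial_t+b\cdot\nabla_b=\sum_i\xi_i\partial_i,\qquad \xi_i=x_i-a/\sqrt3,$$

where $\partial_i=\partial/\partial x_i$. Uniformly in $a$,

$$Z_aU\le(\xi_1+1)U,\qquad|Z_a^lU|\le C_l(1+|\xi_1|)^lU.\tag{7}$$

For $\epsilon_1\epsilon_2=-1$ this follows by differentiating each exponential. For $\epsilon_1\epsilon_2=1$, write $U=\mu e^{a/\sqrt3}\int_{\xi_2}^{\xi_1}e^\xi d\xi$. Then $Z_a^l$ multiplies the integrand by a polynomial in $\xi$ of degree $l$, which is $1+\xi$ for $l=1$. This gives (7).

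## III. Quantum dynamics

The conserved momentum used in [2] to reduce the constraint is no longer conserved when all three walls are present. We therefore impose (1) as the Wheeler–DeWitt equation with flat ordering:

$$P\Psi:=(\Box+V)\Psi=0,\qquad\Box=-\sum_i\partial_i^2+2\sum_{i<j}\partial_i\partial_j=\partial_t^2-\Delta_b .\tag{8}$$

A *wave packet* is a solution with smooth, compactly supported Cauchy data at one value of $t$. The conserved Klein–Gordon product is

$$(\Psi,\Phi)=i\int(\bar\Psi\,\partial_t\Phi-\Phi\,\partial_t\bar\Psi)\,d^2b.$$

Since $P$ is real, we take all functions real when proving estimates.

### A. The Bianchi II amplitude

The unit normal derivative at the first wall is $D_1=\partial_1-\partial_2-\partial_3$, and $D_2,D_3$ are defined cyclically. We have $\Box=\Box_\parallel-D_1^2$, where $\Box_\parallel=4\partial_2\partial_3$ is tangential to that wall.

For $n_2=n_3=0$, the separated solutions of (8) that decay under the wall are those of [2]. Their normal part is $K_{ik}(\mu e^{x_1})$, and their reflection amplitude in the variable $\ln q_1$ is

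$$R(k)=\frac{\Gamma(ik)}{\Gamma(-ik)}\Big(\frac{|n_1|}4\Big)^{-2ik}.$$

The number $\beta_1^0$ in (2) is the small-momentum wall position found there. In the variable $x_1$ the amplitude becomes

$$R_0(k)=e^{-2ik\beta_1^0}R(k)=-\frac{\Gamma_0(-ik)}{\Gamma_0(ik)},\qquad\Gamma_0(\lambda):=e^{-\gamma\lambda}\Gamma(1-\lambda).$$

Define an odd function $\kappa$, analytic near zero, by $\kappa(ik)=(1+R_0(k))/(1-R_0(k))$. The Taylor series of $\ln\Gamma$ [15] gives

$$\kappa(\lambda)=\sum_m\kappa_m\lambda^m=\tanh\sum_{l\ge1}\frac{\zeta(2l+1)}{2l+1}\lambda^{2l+1}=\frac{\zeta(3)}3\lambda^3+\frac{\zeta(5)}5\lambda^5+\cdots.\tag{9}$$

The reflected wave $F=e^{ikx}+R_0e^{-ikx}$ satisfies $F=\kappa(\partial_x)F$ at $x=0$. This is the rule by which we shall sew.

We also need the eigenfunctions near the wall. Define $\varphi_n$ and polynomials $p_n$ of degree $2n+1$ by

$$-\frac{2K_\lambda(\mu e^x)}{\Gamma_0(\lambda)+\Gamma_0(-\lambda)}=\sum_{n\ge0}\lambda^{2n}\varphi_n(x),\qquad\frac{\sinh\lambda x+\kappa(\lambda)\cosh\lambda x}\lambda=\sum_{n\ge0}\lambda^{2n}p_n(x).\tag{10}$$

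Bessel's equation gives

$$\varphi_n''-\mu^2e^{2x}\varphi_n=\varphi_{n-1},\qquad\varphi_{-1}=0.\tag{11}$$

Apply Cauchy's formula on a small circle in $\lambda$ to the small- and large-argument expansions of $K_\lambda$ [15]. This shows that $\varphi_n-p_n=O(e^x)$ as $x\to-\infty$, and that $\varphi_n=O(e^{-Mx})$ for every $M$ as $x\to+\infty$. Both bounds hold with all derivatives.

### B. Sewing the three walls

Let $\mathcal S^\sigma$ consist of the smooth functions on $\mathcal C$ such that

$$|\partial^\alpha F|\le C_{\alpha M}\,t^{\sigma-|\alpha|}w^{-M}\quad\text{for all }\alpha,M.$$

Equivalently, all derivatives of $\rho^{-\sigma}F$ on $\mathbb R\times\overline{\mathcal T}$ decay faster than any power of $w$, uniformly in $T$. With $\Delta$ the Laplacian of $\mathbb H$,

$$\Box(\rho^{-1/2-n}f)=\rho^{-5/2-n}\big[(\partial_T-n)^2-\Delta-\tfrac14\big]f.\tag{12}$$

Let $A_0$ be $-\Delta-\frac14$ on $\mathcal T$ with Dirichlet conditions. Hardy's inequality in $Y$ and Poincaré's inequality in $0<X<1$ give $\langle A_0v,v\rangle\ge\pi^2\|Yv\|^2$. Summing over the three corners, we obtain

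$$\langle A_0v,v\rangle\ge c\|wv\|^2.\tag{13}$$

Thus $A_0$ has a compact inverse, with eigenvalues $\omega_j^2>0$ of $A_0$ and orthonormal eigenfunctions $\phi_j$. These are the Maass waveforms.

We shall use the following regularity property.

**(R)** *If $v(T)\in H^1_0(\mathcal T)$, all its $T$-derivatives are bounded in $L^2$, and $[(\partial_T-n)^2+A_0]v\in\mathcal S^0$, then $v\in\mathcal S^0$.*

Indeed, $|\nabla w|\le w$. Applying (13) to $w^Mv$, with the weight first truncated, gives

$$\|w^{M+1}v\|\le C(\|w^MA_0v\|+\|w^Mv\|).$$

We use induction on $M$, for all $T$-derivatives at once. Local elliptic estimates on discs of radius $c/w$ then bound the remaining derivatives, losing only powers of $w$.

A *billiard wave* is a solution $F_0\in\mathcal S^{-1/2}$ of $\Box F_0=0$ that vanishes on the walls. By (R), the billiard waves are exactly the sums

$$F_0=\rho^{-1/2}\sum_j\big(c_j^+e^{-i\omega_jT}+c_j^-e^{i\omega_jT}\big)\phi_j,\qquad\sum_j\omega_j^M|c_j^\pm|^2<\infty\ \text{ for all }M.\tag{14}$$

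**Lemma 1.** *For each billiard wave $F_0$ there are unique $F_n\in\mathcal S^{-1/2-n}$, $n\ge1$, such that*

$$\Box F_n=0,\qquad F_n=\sum_{m\le n}\kappa_mD_i^mF_{n-m}\quad\text{on }x_i=0,\quad i=1,2,3.\tag{15}$$

*In particular, $F_1=F_2=F_4=0$.*

*Proof.* By induction, the right side of the $i$th boundary condition is the restriction of a function $H_i\in\mathcal S^{-1/2-n}$. The function

$$H=\rho^{-2}(x_2x_3H_1+x_3x_1H_2+x_1x_2H_3)$$

belongs to the same class and has the required values on all three walls. Put $F_n=H+\rho^{-1/2-n}v$. By (12), we must solve $[(\partial_T-n)^2+A_0]v=h$ for a given $h\in\mathcal S^0$. A solution is

$$v(T)=\int_0^\infty e^{-ns}\,\frac{\sin(s\sqrt{A_0})}{\sqrt{A_0}}\,h(T+s)\,ds,$$

and $v\in\mathcal S^0$ by (R).

If $v\in\mathcal S^0$ solves the homogeneous problem, then $e^{-nT}v$ has constant energy, and this energy tends to zero. Hence $v=0$. The last assertion follows from uniqueness and (9). ∎

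The map $F_0\mapsto F_n$ is linear and continuous, and commutes with dilations up to the factor fixed by homogeneity. Consequently $\rho^{n+1/2}F_n$ is almost periodic in $T$, and so is $\rho^{3/2}\partial_iF_0$. Such a function cannot tend to zero unless it vanishes.

### C. The sewn wave function

Fix $N\ge0$ and write $F=F_0+\dots+F_N$. Let $\Pi_i$ be the Minkowski-orthogonal projection onto the $i$th wall; for example, $\Pi_1x=(0,x_1+x_2,x_1+x_3)$. Near that wall we use the Bianchi II wave

$$I_i=\sum_{n=0}^N\varphi_n(x_i)\,(D_i^{2n+1}F)\circ\Pi_i .$$

Choose a smooth function $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For a large fixed $t_*$, put $\chi_i=\chi(x_i/\sqrt t)$ and

$$\vartheta=\chi(t-t_*)\prod_i\chi(-x_i/\sqrt t)\prod_{i<j}\Big[1-\chi\Big(\frac{x_i+x_j}{t^{3/4}}\Big)\Big].$$

The *sewn wave function* of order $N$ is

$$\Psi_N=\vartheta\Big[\Big(1-\sum_i\chi_i\Big)F+\sum_i\chi_iI_i\Big].\tag{16}$$

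On the support of $\vartheta$, at most one $\chi_i$ is nonzero and $\rho^2>0$. Thus $\Psi_N$ is well defined and supported in $\mathcal K$. Over any compact subset of the open triangle it equals $F$ for large $t$.

We write $h=O_*(t^{-s})$ if $q^M\partial^\alpha Z_0^mh=O(t^{-s})$ uniformly in $b$, for all $M,\alpha,m$.

**Lemma 2.** *We have $\Psi_N=O_*(t^{-1/2})$. Both $\Psi_{N+1}-\Psi_N$ and $P\Psi_N$ are $O_*(t^{-N-3/2})$.*

*Proof.* It suffices to consider the first wall. Set $G=D_1F|_{x_1=0}$. Since $D_1^2F=\Box_\parallel F$,

$$I_1=\sum_{n\le N}\varphi_n(x_1)\,\Box_\parallel^nG.$$

On the support of $\vartheta\chi_1$ we have $|x_1|\le2\sqrt t$. There $\varphi_n=O_*(t^{n+1/2})$, whereas $\Box_\parallel^nD_1F_l$ is of order $t^{-3/2-l-2n}$. The first two assertions follow.

For the third, we examine four regions.

*In the wall layer*, $V-\mu^2e^{2x_1}$ is smaller than every power of $t$. By (11),

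$$(\Box+\mu^2e^{2x_1})I_1=\varphi_N\,\Box_\parallel^{N+1}G=O_*(t^{-N-3}).$$

*Where all $x_i\le-\sqrt t$*, the potential is smaller than every power of $t$, and $\Box F=0$.

*In the overlap* $-2\sqrt t\le x_1\le-\sqrt t$, Taylor's formula along the normal gives

$$F=\sum_{j\le N}\Big[\frac{x_1^{2j}}{(2j)!}\Box_\parallel^j(F|_{x_1=0})+\frac{x_1^{2j+1}}{(2j+1)!}\Box_\parallel^jG\Big]+O_*(t^{-N-3/2}).$$

By (15), $F|_{x_1=0}$ equals $\sum_{m\le N}\kappa_m\Box_\parallel^{(m-1)/2}G$ up to a term of order $t^{-N-3/2}$. Insert this and compare with (10). Since $x_1^2\Box_\parallel$ gains a factor $t^{-1}$, we obtain

$$F=\sum_{n\le N}p_n(x_1)\Box_\parallel^nG+O_*(t^{-N-3/2})=I_1+O_*(t^{-N-3/2}).$$

*Where $\vartheta$ varies* and $t$ is large, either some $x_i\ge\sqrt t$, or $w\ge ct^{1/8}$ at the points where $F$ and its derivatives are evaluated. In both cases all terms are smaller than every power of $t$.

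Derivatives and powers of $Z_0$ preserve each of these bounds. ∎

We can now state the result.

**Theorem.** *Let $\Psi$ be a wave packet of the Bianchi VIII or IX model.*

*(a) There is a unique billiard wave $F_0$ such that, for all $N$ and $\alpha$,*

$$\sup_{b\in\mathbb R^2}|\partial^\alpha(\Psi-\Psi_N)|=O(t^{-N-3/2})\qquad(t\to\infty).\tag{17}$$

*(b) The map $\Psi\mapsto F_0$ is injective, and*

$$(\Psi,\Psi)=\sum_j2\omega_j\big(|c_j^+|^2-|c_j^-|^2\big).$$

*(c) Any finite set of the amplitudes $c_j^\pm$ can be prescribed by a suitable choice of wave packet.*

The next three subsections prove the theorem.

### D. Bounds on the exact solution

Let $\mathcal N$ be the Fréchet space of smooth functions $f$ supported in $\mathcal K$ with $|\partial^\alpha f|\le C_{\alpha M}(tq)^{-M}$ for all $\alpha,M$. We study the solution of

$$Pu=f\in\mathcal N,\qquad u=0\ \text{ for }t\le1.\tag{18}$$

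Finite propagation speed confines $u$ to $\mathcal K$. Every wave packet coincides for large $t$ with such a $u$, for suitable $c_0$ and compactly supported $f$. Conversely, if $f$ has compact support, then $u$ eventually coincides with a wave packet.

For $a\ge a_0:=c_0+2$, let $\rho_a^2=(t+a)^2-|b|^2$. On $\mathcal K$ we have

$$\rho_a\le t+a\le\rho_a^2,\tag{19}$$

so each shifted hyperboloid meets $\mathcal K$ in a compact set. With $T=\ln\rho_a$ and $\psi=\rho_a^{1/2}u$, Eq. (18) reads

$$\psi''+A\psi=g,\qquad A=-\Delta-\tfrac14+W,\qquad W=\rho_a^2V,\qquad g=\rho_a^{5/2}f.\tag{20}$$

Here a prime denotes $\partial_T=Z_a$, and $-\Delta-\frac14\ge0$ on $\mathbb H$. We write $\psi\in\mathcal A^\sigma$ if $\|\partial_T^m\psi\|_{L^2(\mathbb H)}\le C_me^{\sigma T}$ for all $m$ and all $T\ge0$.

**Lemma 3.** *(i) For all $\alpha$ and $M$, $|\partial^\alpha u|\le C_{\alpha M}\,t\,q^{-M}$. (ii) For $a=a_0$, the function $\psi$ belongs to $\mathcal A^2$.*

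The essential point in (ii) is that the growth exponent does not depend on the number of derivatives.

*Proof.* Consider any equation $\psi''+(L+W)\psi=g$, where $L\ge0$ is independent of time and $W$ is a multiplication operator. In this proof subscripts on $\psi,u,W,g,f$ denote time derivatives. Put

$$\mathcal E_m=\|\psi_{m+1}\|^2+\langle(L+W)\psi_m,\psi_m\rangle+2\sum_{l=1}^m\binom ml\langle W_l\psi_{m-l},\psi_m\rangle .$$

Differentiate the equation $m$ times and multiply by $2\psi_{m+1}$. Pascal's rule gives

$$\mathcal E_m'=(2m+1)\langle W_1\psi_m,\psi_m\rangle+2\sum_{l=2}^{m+1}\binom{m+1}l\langle W_l\psi_{m+1-l},\psi_m\rangle+2\langle g_m,\psi_{m+1}\rangle.\tag{21}$$

**(i)** Apply (21) to $u$, with time $t$, $L=-\Delta_b$ and $W=V$. Then $W_l=(-2/\sqrt3)^lV$. Set $J_m=\|Uu_m\|^2$.

For large $C_1$, Eq. (5) shows that $\tilde{\mathcal E}=\mathcal E_0+C_1e^{-t/2}\|u\|^2$ controls $\|u_1\|^2+J_0+e^{-t/2}\|u\|^2$ and satisfies

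$$\tilde{\mathcal E}'\le-J_0+Ce^{-t/4}\tilde{\mathcal E}+2\|f\|\tilde{\mathcal E}^{1/2}.$$

Thus $\|u_1\|^2+J_0+\int J_0\,dt$ is bounded, and $\|u\|\le Ct$.

Now let $m\ge1$, and suppose that $\|u_{j+1}\|^2+J_j+\int J_j\,dt$ is bounded for $j<m$. The terms containing $V'$ are then $O(t^2e^{-t/2})$. The Cauchy–Schwarz inequality gives

$$\mathcal E_m\ge\|u_{m+1}\|^2+\tfrac12J_m-C,$$

$$\mathcal E_m'\le-J_m+C\sum_{j<m}J_j+Ct^2e^{-t/2}+2\|f_m\|\,\|u_{m+1}\|.$$

Integration proves the same bound for $j=m$. Hence $\|u_m\|\le C_mt$ for all $m$.

Next, multiply the $m$ times differentiated equation by $q^{2M}u_m$ and integrate over $b$. By (6) and $|\nabla q|\le Cq$,

$$\|q^{M+1}u_m\|\le C\Big(\|q^Mu_m\|+\|q^Mu_{m+2}\|+\sum_{j<m}\|q^{M+1}u_j\|+\|q^Mf_m\|\Big).$$

Induction on $M$, and for fixed $M$ on $m$, gives $\|q^Mu_m\|\le Ct$. Interior elliptic estimates on unit discs now prove (i).

**(ii)** Fix $m\ge1$ and $0<\eta<1$. Let $\tau$ be large, and choose $a$ with

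$$\tau^\eta\le a-a_0\le(m+1)\tau^\eta .$$

Apply (21) to (20) for $\rho_a\le\tau+a$. By (19), $t\le C\tau^2$ in this region. We have $W_l=\rho_a^2(Z_a+2)^lV$.

On the set $\mathcal G=\{-a\le\max_ix_i\le a/4\}$ we have $-2a\le\max_i\xi_i\le-3$. Therefore (7) gives

$$(Z_a+2)U^2\le-2U^2,\qquad|(Z_a+2)^lU^2|\le Ca^lU^2\qquad\text{on }\mathcal G.\tag{22}$$

All other contributions to the potential and source terms are controlled by (i), as follows.

- Outside $\mathcal G$, either $V$ and its derivatives are $O(e^{-2a})$, or $q\ge e^{a/4}$. These contributions are bounded by $e^{-a/4}$ times a power of $\tau$, and hence by a constant.
- The terms containing $V'$ or $g$ have integrands bounded by $C_M(t+a)^pt^{-M}$ for every $M$, where $p$ depends only on $m$. The area element is $d^2b/[\rho_a(t+a)]$, and $|b|\le t+c_0$. These terms therefore contribute at most $Ca^p$, both on each hyperboloid and after integration in $T$.

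Now set $J_l=\int_{\mathcal G}\rho_a^2U^2\psi_l^2$. For $l\le m$, Eqs. (21) and (22) yield

$$\mathcal E_l\ge\|\psi_{l+1}\|^2+\tfrac12J_l-Ca^{2l}\sum_{j<l}J_j-Ca^p,$$

$$\mathcal E_l'\le-J_l+Ca^{2l+2}\sum_{j<l}J_j+r_l,\qquad\int|r_l|\,dT\le Ca^p .$$

All quantities vanish at $T=0$. Induction on $l$ bounds $\|\psi_{l+1}\|^2+J_l+\int J_l\,dT$ by a power of $a$ whose exponent is independent of $\eta$.

Choose $\eta$ so small that this gives $\|\psi_m\|^2\le C\tau$. Since $\psi_m=\rho_a^{1/2}(Z_a+\frac12)^mu$, we obtain

$$\int_{t\le\tau}\big|(Z_a+\tfrac12)^mu\big|^2\,dt\,d^2b\le\int_{\rho_a\le\tau+a}\rho_a^2\|\psi_m\|^2dT\le C\tau^3.\tag{23}$$

It remains to move the center of scaling back. The operator $(Z_a+\frac12)^m$ is a polynomial of degree $m$ in $a$. Its $(m+1)$st finite difference vanishes, so with $a_j=a_0+j\tau^\eta$,

$$(Z_{a_0}+\tfrac12)^m=\sum_{j=1}^{m+1}(-1)^{j-1}\binom{m+1}j(Z_{a_j}+\tfrac12)^m .$$

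Thus the left side of (23) is $O(\tau^3)$ also for $a=a_0$. For $m=0$ this follows from $\|u\|\le Ct$.

By (19), for $a=a_0$ we conclude that $\int_{T\le T_1}e^{2T}\|\psi_m\|^2dT\le C_me^{6T_1}$ for every $m$. Sobolev's inequality in $T$ gives (ii). ∎

### E. Comparison with the hard walls

In this subsection $a=a_0$, and $\rho,T,w,\mathcal T$ refer to the shifted cone. In particular, (4) holds with $\xi_i$ in place of $x_i$. Let $B$ be the operator on $L^2(\mathbb H)$ that equals $A_0^{-1}$ on $L^2(\mathcal T)$ and zero on its orthogonal complement.

**Lemma 4.** *There is $\delta\in(0,1)$ such that every smooth $\psi$ supported in the section of $\mathcal K$ by a hyperboloid satisfies*

$$\|\psi-BA\psi\|\le C\rho^{-\delta}(\|A\psi\|+\|\psi\|).$$

*Proof.* Normalize $\|A\psi\|+\|\psi\|=1$. By (5), $W\ge-C$ on $\mathcal K$. Since $\xi_i+\xi_j\le0$ there, we also have $W\ge c\rho^2-C$ wherever some $\xi_i\ge1$. Hence

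$$\|\nabla\psi\|^2+\rho^2\int_{\max\xi_i\ge1}\psi^2\le C.$$

Use $\xi=\xi_1$ as a coordinate along each line $Y=\text{const}$. The area element is $d\xi\,dY/(\rho Y)$, and $|\nabla\psi|\ge\rho|\partial_\xi\psi|$. For $\xi\le1$ we have the one-dimensional inequality

$$\psi(\xi)^2\le C(1+|\xi|)\Big(\int_{\mathbb R}(\partial_\xi\psi)^2+\int_1^\infty\psi^2\Big).$$

Integrating it gives, for each wall and every $\ell\ge1$,

$$\int_{\xi_i\ge-\ell}\psi^2\le\frac{C\ell^2}{\rho^2},\qquad\int_{\xi_i=0}\psi^2\,ds\le\frac C\rho,\qquad\int_{\xi_i\le0}\rho^2e^{2\xi_i}\psi^2\le C,\tag{24}$$

where $s$ is arclength.

Take $h$ with $\|h\|=1$, and let $v=Bh$. By (13), $\|\nabla v\|+\|wv\|\le C$. For $2\le\Lambda\le\rho$, choose a cutoff $\chi_\Lambda$ with bounded gradient that equals $1$ for $w\le\Lambda$ and $0$ for $w\ge2\Lambda$.

Outside $\mathcal T\cap\{w\le\Lambda\}$, some $\xi_i\ge-C\rho/\Lambda$. Both $\psi$ and $v$ therefore have $L^2$ norm $O(1/\Lambda)$ there. Green's formula gives

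$$\langle\psi-BA\psi,h\rangle=\int_{\mathcal T}\nabla\chi_\Lambda\cdot(\psi\nabla v-v\nabla\psi)-\int_{\partial\mathcal T}\chi_\Lambda\psi\,\partial_nv-\int_{\mathcal T}\chi_\Lambda W\psi v+O(1/\Lambda).$$

The first integral is $O(1/\Lambda)$.

On $\mathcal T\cap\{w\le2\Lambda\}$, local elliptic estimates bound the $H^2$ norm of $v$ by a fixed power of $\Lambda$. The trace and Sobolev theorems then give, on this set and for a fixed $p$,

$$\|\partial_nv\|_{L^2(\partial\mathcal T)}\le C\Lambda^p,\qquad|v|\le C\Lambda^p(|\xi_i|/\rho)^{3/4}.$$

By (24), the second integral is $O(\Lambda^p\rho^{-1/2})$.

For the third, note that $|W|\le C\rho^2\sum_ie^{2\xi_i}$ and, after increasing $p$,

$$\int_{\mathcal T}\chi_\Lambda\rho^2e^{2\xi_i}v^2\le C\Lambda^{2p}\rho^{-1/2}.$$

By (24) and the Cauchy–Schwarz inequality, the third integral is $O(\Lambda^p\rho^{-1/4})$. The choice $\Lambda=\rho^\delta$ with $\delta=1/(4p+4)$ proves the lemma for large $\rho$. For bounded $\rho$ it is immediate. ∎

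**Lemma 5.** *Let $\psi\in\mathcal A^2$ be smooth and supported in $\mathcal K$, with $\psi''+A\psi\in\mathcal A^{-\nu}$ for some $\nu\ge1$. Then there is a billiard wave $\rho^{-1/2}\phi$ of the shifted chamber, extended by zero, such that $\psi-\phi\in\mathcal A^{-\delta'}$ for some $\delta'>0$. If $\phi=0$, then $\psi\in\mathcal A^{1-\nu}$.*

*Proof.* Suppose that $\psi\in\mathcal A^\sigma$ with $\sigma\ge\delta-\nu$. Put $g=\psi''+A\psi$ and

$$e=\psi+B\psi''=(\psi-BA\psi)+Bg.$$

The first expression shows that $e\in\mathcal A^\sigma$. The second, with Lemma 4, gives $\|e\|\le C\rho^{\sigma-\delta}$. Interpolation on unit intervals of $T$ now yields $e\in\mathcal A^{\sigma'}$ for every $\sigma'>\sigma-\delta$. Choose such a $\sigma'\ne0$ with $\sigma'\le\sigma-\delta/2$.

The function $\tilde\psi=\psi-e=-B\psi''$ and all its $T$-derivatives lie in the domain of $A_0$. On $\mathcal T$,

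$$\tilde\psi''+A_0\tilde\psi=-e''.$$

If $\sigma'>0$, Duhamel's formula from $T=0$ gives $\tilde\psi\in\mathcal A^{\sigma'}$, and hence $\psi\in\mathcal A^{\sigma'}$. After finitely many repetitions we reach $\sigma'<0$.

Duhamel's formula from $T=\infty$ then gives $\tilde\psi-\phi\in\mathcal A^{\sigma'}$. Here $\phi''+A_0\phi=0$, and every $T$-derivative of $\phi$ has finite energy. By (R), $\rho^{-1/2}\phi$ is a billiard wave.

If $\phi=0$, we continue the iteration. Each later homogeneous term tends to zero and therefore vanishes. The iteration stops only when $\sigma<\delta-\nu<1-\nu$. ∎

### F. The expansion of the exact solution

We now prove the theorem, establishing (a) for every solution $u$ of (18).

**Part (a).** Lemmas 3 and 5 associate with $u$ a function $\phi$. Define $F_0$ in the original chamber $\mathcal C$ to have the same amplitudes $c_j^\pm$ as $\phi$. Construct $\Psi_N$ from this $F_0$, with $N\ge6$.

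By Lemma 2 and (19), the function $\hat\psi=\rho_{a_0}^{1/2}(u-\Psi_N)$ belongs to $\mathcal A^2$. Its source in (20) belongs to $\mathcal A^{3-N}$, because on a hyperboloid

$$\rho_{a_0}^4\int(t+a_0)^{-2N-1}d^2b\le C\rho_{a_0}^{5-2N}.$$

Lemma 5 therefore assigns to $\hat\psi$ a billiard term $\hat\phi$.

Translation by $a_0$ in time changes $F_0$ by $O(t^{-3/2})$ over compact subsets of the open triangle. Thus both $\rho_{a_0}^{1/2}u$ and $\rho_{a_0}^{1/2}\Psi_N$ approach $\phi$ in $L^2$ on such subsets, and $\hat\phi$ tends to zero there. Since $\|w\hat\phi\|$ is bounded, $\hat\phi$ tends to zero in $L^2(\mathcal T)$, so $\hat\phi=0$.

Lemma 5 now gives $\hat\psi\in\mathcal A^{4-N}$. Using (19) once more,

$$\int_{t\ge\tau}|u-\Psi_N|^2\,dt\,d^2b\le C\tau^{5-N}.$$

All derivatives of $u-\Psi_N$ are $O(t)$, by Lemmas 2 and 3(i). Interpolation on unit balls shows that, for any given $\alpha$ and $M$, we have $\partial^\alpha(u-\Psi_N)=O(t^{-M})$ once $N$ is large enough.

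For arbitrary $N$, choose $N'$ large and write

$$u-\Psi_N=(u-\Psi_{N'})+(\Psi_{N'}-\Psi_N).$$

Lemma 2 bounds the last term, and (17) follows. Uniqueness of $F_0$ follows from almost periodicity.

**Part (b).** The conserved product can be evaluated on a shifted hyperboloid, where wave packets have compact support. There it equals $i\int(\bar\psi\psi'-\psi\bar\psi')$. Since $\psi-\phi\in\mathcal A^{-\delta'}$, its limit as $T\to\infty$ is the stated sum.

By polarization, a packet with $F_0=0$ is orthogonal to all wave packets. Its Cauchy data must then vanish.

**Part (c).** The amplitude $c_j^\pm$ is the limit as $T\to\infty$ of

$$\tfrac12e^{\pm i\omega_jT}\int_{\mathcal T}(\psi\pm i\psi'/\omega_j)\,\phi_j .$$

At finite $T$ this is a continuous linear functional of $f\in\mathcal N$. By the Banach–Steinhaus theorem, so is the limit.

Given any billiard wave $F_0$, form the Borel sum

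$$\Psi_\infty=\Psi_0+\sum_{N\ge0}\chi(t/t_N-3)\,(\Psi_{N+1}-\Psi_N).$$

If $t_N$ increases fast enough, Lemma 2 gives $\Psi_\infty-\Psi_N=O_*(t^{-N-1})$ for every $N$. Hence $P\Psi_\infty\in\mathcal N$, and the corresponding solution of (18) is $\Psi_\infty$, whose billiard wave is $F_0$.

Any finite set of amplitudes therefore defines a continuous linear map of $\mathcal N$ onto a finite-dimensional space. Compactly supported sources are dense in $\mathcal N$, so they too map onto this space. This completes the proof. ∎

### G. The first correction and the position of the walls

**Corollary.** *Let $\Psi\ne0$ be a wave packet. Uniformly over compact subsets of the open triangle,*

$$\Psi=F_0+F_3+O(t^{-11/2}),\qquad F_3|_{x_i=0}=\frac{\zeta(3)}3D_i^3F_0|_{x_i=0},\tag{25}$$

*and $F_3\neq0$. If the walls are moved to $x_i=d_i$ with $d\ne0$, no wave of the displaced billiard approximates $\Psi$ there with error $o(t^{-3/2})$.*

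*Proof.* Equation (25) is the case $N=4$ of the theorem, and $F_0\ne0$ by part (b).

The derivative $D_iF_0$ cannot vanish on a whole wall. Otherwise each frequency component of $F_0$ would be a Laplace eigenfunction with zero Cauchy data on a side of $\mathcal T$, and would vanish by Holmgren's theorem.

Suppose that $F_3=0$. Then $G=D_1F_0|_{x_1=0}$ satisfies $\partial_2\partial_3G=0$, so $\partial_2G$ is independent of $x_3$. It tends to zero as $x_3\to-\infty$, and hence vanishes. Likewise $\partial_3G=0$. Since $G$ decays, $G=0$, which is a contradiction.

A wave of the displaced billiard has the form

$$\tilde F(x-d)=\tilde F(x)-\sum_id_i\partial_i\tilde F(x)+O(t^{-5/2}),$$

where $\tilde F$ is a billiard wave in $\mathcal C$. If it agrees with $\Psi$ up to $o(t^{-3/2})$, almost periodicity gives first $\tilde F=F_0$ and then $\sum_id_i\partial_iF_0=0$. On the $i$th wall this reads $d_iD_iF_0=0$. Hence every $d_i$ vanishes. ∎

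The correction is explicit in terms of the Maass waveform. For a mode $F_0=\rho^{-1/2+i\omega}\phi$, Eqs. (12) and (15) give $F_3=\rho^{-7/2+i\omega}f_3$, where

$$\big[-\Delta-\tfrac14+(3-i\omega)^2\big]f_3=0,\qquad f_3|_{\partial\mathcal T}=\frac{\zeta(3)}3\Big[\big(\tfrac32-i\omega\big)^2-\partial_s^2\Big]\partial_n\phi .$$

Here $\partial_n$ is the outward normal derivative and $s$ is arclength along a side.

## IV. Summary and outlook

The Bianchi II amplitude of [2] is sufficient to assemble the quantum Bianchi IX evolution to all orders in the inverse logarithm of the volume. Its Taylor coefficients enter through the sewing rule (15), and the resulting series describes every wave packet uniformly in the anisotropies. The cross terms $q_iq_j$ of the potential influence which amplitudes $c_j^\pm$ arise from given Cauchy data, but they enter the recursion at no order. In particular, Bianchi VIII and IX packets with the same leading term have the same expansion.

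The small-momentum regime, in which [2] found the departure from classical reflection, controls the late evolution of every packet. Each normal derivative of $F_0$ gains a factor $1/t$, so the momenta at the walls tend to zero. The Corollary singles out the corresponding wall position $q_i=4e^{-\gamma}\hbar_b/|n_i|$. With this position the relative error of the hard-wall model is of order $t^{-3}$, and cannot be improved. With any other fixed position it is of order $t^{-1}$ at best.

The expansion is asymptotic. We have not shown that it converges, and its constants depend on the packet. It concerns the ordering (8) and makes no claim that the singularity is resolved. Two natural problems remain: to find the terms beyond all orders, where the corner channels should first appear, and to obtain estimates that are uniform for highly excited packets.
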